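\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}
\setenumerate[1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rig}{/\!\!/}
\DeclareMathOperator{\Lie}{Lie}

\title[Grothendieck group of Artin stacks]{Weak factorization and the Grothendieck group of Artin stacks}
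\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a Bittner presentation for the Grothendieck group of all algebraic stacks over a field of characteristic zero, with no condition on the stabilizers. The generators are certain gerbes over smooth, proper Deligne--Mumford stacks, and the relations come from stacky blow-ups and N\'eron blow-ups. For reductive stabilizers we also obtain a presentation by smooth stacks with proper good moduli spaces. The proofs rest on a weak factorization theorem for gerbes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero. By a \emph{stack} we always mean an algebraic stack of finite presentation over $k$.

Bittner \cite{Bit} proved that the Grothendieck group of varieties is generated by smooth, proper varieties, subject only to the blow-up relations. Bergh \cite[Theorem~1.1]{Ber} extended this to the Grothendieck group $\K_0(\DM_k)$ of Deligne--Mumford stacks, with stacky blow-ups in place of blow-ups. In this article we remove the restriction on the stabilizers altogether (Theorem~\ref{t-main}).

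The group in question, $\K_0(\St_k)$, is generated by the isomorphism classes of stacks, subject only to the scissors relations $\{X\}=\{Z\}+\{X\setminus Z\}$ for closed substacks $Z\subset X$. Restricting to stacks with affine or with reductive stabilizers gives groups $\K_0(\St_k^\aff)$ and $\K_0(\St_k^\red)$. The group $\K_0(\St_k^\aff)$ is Joyce's group of stack functions on a point \cite{Joy}. Ekedahl's ring \cite{Eke} is a quotient of it. That quotient is a localization of the Grothendieck ring of varieties, so Bittner's theorem applies to it, but it loses information: the categorical measure on $\K_0(\DM_k)$ does not factor through it \cite{BGLL}.

Infinite stabilizers cause two difficulties. First, a stack with an affine stabilizer of positive dimension is not separated, so we need a substitute for properness. Second, different compactifications need not be connected by stacky blow-ups. The classifying stacks of the additive groups $\OO(d)$ on $\mathbb P^1$ already show this. The weak factorization theorems for Deligne--Mumford stacks \cite{Ber,Har,BR,KT} and for blow-ups of Artin stacks \cite{AT} concern proper birational maps, and do not address this problem.

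\subsection{Main results}

We call a gerbe $X\to Y$ \emph{unipotent} or \emph{reductive} if its relative inertia $I_{X/Y}$ is a group of that kind. Reductive groups may be disconnected. The following definition is modeled on Chevalley's structure theorem.

\begin{definition}\label{d-complete}
A smooth stack $X$ is \emph{complete} if there are morphisms
\begin{equation}\label{e-tower}
X\to R\to \B_YA\to Y,
\end{equation}
where $Y$ is a smooth, proper Deligne--Mumford stack, $A$ is a semi-abelian scheme over $Y$, the morphism $R\to\B_YA$ is a reductive gerbe, and $X\to R$ is a unipotent gerbe.
\end{definition}

A smooth Deligne--Mumford stack is complete if and only if it is proper. If the stabilizers are affine, one may take $A=0$ (Lemma~\ref{l-tower}).

A \emph{stacky blow-up} $\widetilde X\to X$ with center $Z$ is the blow-up in $Z$ followed by a root construction along the exceptional divisor. For $X$ smooth and complete, $Z$ smooth and $E\subset\widetilde X$ the reduced preimage of $Z$, we have the relations
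\begin{equation}\label{e-blow}
\{\widetilde X\}-\{E\}=\{X\}-\{Z\},\qquad \{\emptyset\}=0.
\end{equation}
A \emph{N\'eron blow-up} $X'\to X$ changes the stabilizers of a gerbe along a simple normal crossings (snc) divisor $D$ by a dilatation, and leaves the base unchanged (Definition~\ref{d-neron}). If $D$ has components $D_i$, $i\in I$, put
\[
\{X,D\}=\sum_{J\subset I}(-1)^{|J|}\{D_J\},\qquad D_J=\bigcap_{i\in J}D_i,\quad D_\emptyset=X.
\]
For a N\'eron blow-up of smooth complete stacks, with $D'$ the preimage of $D$, we have the relation
\begin{equation}\label{e-neron}
\{X',D'\}=\{X,D\}.
\end{equation}
When $D$ is smooth, this reads $\{X'\}-\{D'\}=\{X\}-\{D\}$.

\begin{theorem}[Bittner presentation for Artin stacks]\label{t-main}
The following are presentations of abelian groups, each generator standing for its usual class.
\begin{enumerate}
\item $\K_0(\St_k)$ is generated by the smooth complete stacks, subject to \eqref{e-blow} and \eqref{e-neron}.
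\item $\K_0(\St_k^\aff)$ is generated by the smooth complete stacks with affine stabilizers, subject to \eqref{e-blow} and to \eqref{e-neron} for smooth $D$.
\item $\K_0(\St_k^\red)$ is generated by the smooth complete stacks with reductive stabilizers, subject to \eqref{e-blow} alone. The same holds with finite stabilizers in place of reductive ones.
\end{enumerate}
\end{theorem}

The last assertion is Bergh's theorem.

Another natural substitute for properness is the existence of a proper good moduli space $\pi\colon X\to M$. Such stacks are preserved by the \emph{saturated} blow-ups of Edidin--Rydh \cite{ER}. A \emph{saturated stacky blow-up} is one of these followed by a root construction along the exceptional divisor. We write $X^\pol$ for the constructible set of polystable points, that is, points which are closed in their fiber of $\pi$.

\begin{theorem}[Presentation by good moduli spaces]\label{t-gms}
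Consider the abelian group generated by the smooth stacks with affine diagonal and proper good moduli space, subject to \eqref{e-blow} for saturated stacky blow-ups in smooth centers. Then $\{X\}\mapsto\{X^\pol\}$ defines an isomorphism from this group to $\K_0(\St_k^\red)$.
\end{theorem}

The geometric input is the following result, of which Theorem~\ref{t-wf-pairs} is a more precise form.

\begin{theorem}[Weak factorization for complete stacks]\label{t-wf}
Every birational map between smooth complete stacks factors, through smooth complete stacks, into stacky blow-ups in smooth centers, N\'eron blow-ups, and their inverses. If the stabilizers are affine, the N\'eron blow-ups can be taken along smooth divisors. If they are reductive, no N\'eron blow-ups are needed.
\end{theorem}

The obvious ways of simplifying Theorem~\ref{t-main} fail.

\begin{proposition}\label{p-sharp}
Let $k=\mathbb C$.
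\begin{enumerate}
\item The relations \eqref{e-neron} cannot be omitted from Theorem~\ref{t-main}(b).
\item They cannot be restricted to smooth $D$ in Theorem~\ref{t-main}(a).
\item The usual classes of smooth stacks with affine diagonal and a good moduli space do not generate $\K_0(\St_k^\aff)$.
\end{enumerate}
\end{proposition}

\begin{remark}
The passage from factorization to a presentation follows Bittner and Bergh. Our factorization is not required to be an isomorphism over a prescribed open substack, and we compensate for this by an induction on dimension. The use of N\'eron blow-ups to compare models of a group over a discrete valuation ring goes back to Waterhouse--Weisfeiler \cite{WW}. The reduction of a reductive gerbe to its center is classical in non-abelian cohomology \cite{Gir,Dou}. For the related problem of extending sections of reductive gerbes to root stacks of discrete valuation rings, see \cite{BIS}. Theorem~\ref{t-gms} combines Theorem~\ref{t-main} with the reduction of stabilizers of Kirwan \cite{Kir} and Edidin--Rydh \cite{ER}.
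\end{remark}

\subsection{Preliminaries}

We use functorial resolution, embedded resolution and principalization as in \cite[Section~1.2]{Ber}, together with the following facts.

\begin{enumerate}[label=(P\arabic*)]
\item A gerbe $X\to Y$ is smooth, its inertia is smooth, and every quasi-coherent ideal of $\OO_X$ comes from a unique one of $\OO_Y$. A flat, finitely presented subgroup $N\subset I_X$ is the inertia of a gerbe $X\to X\rig N$ \cite[Appendix~A]{AOV}. Gerbes banded by a commutative group $C$ are classified by $\HH^2(Y,C)$ \cite{Gir}. We write $f_*P$ for the gerbe induced from $P$ by a homomorphism $f$.

\item\label{P-groups} Over a base, a \emph{reductive} group is a smooth affine group $L$ with reductive fibers and $L/L^0$ finite. If $G$ is smooth, separated and finitely presented, and its fibers have reductive identity components, then $G^0$ is reductive and closed in $G$ \cite[Proposition~3.1.3]{Con}.

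A \emph{unipotent} group $N$ is a smooth affine group with unipotent fibers. Over a smooth base we have $N=\exp(\Lie N)$. Indeed, invariant derivations are locally nilpotent because they are so generically, and the resulting exponential map is an isomorphism on fibers.

\item\label{P-pin} A \emph{pinning} of a semisimple group scheme $H$ consists of a Borel subgroup, a maximal torus in it and, \'etale locally, a generator of each simple root space. Pinnings form a torsor under $H^{\mathrm{ad}}$, which is open and closed in $\operatorname{Aut}H$. Pinned semisimple groups are \'etale locally constant, with finite automorphism groups \cite[XXIII, XXIV]{SGA3}.

\item\label{P-semiab} A homomorphism between semi-abelian schemes, defined over a dense open subset of a normal noetherian base, extends uniquely \cite[I.2.7]{FC}. Given an abelian scheme over a variety $W_0$, there is a dominant, generically finite morphism $W_1\to W_0$ of varieties such that its pull-back extends to a semi-abelian scheme over a compactification of $W_1$ (Gabber's lemma \cite{Del}).

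\item\label{P-torsion} If $T$ is a torus over a smooth Deligne--Mumford stack $Y$, then $\HH^2(Y,T)$ is torsion. For $\Gm$ this is \cite[Proposition~2.5(iii)]{AM}. The general case follows by transfer from a finite \'etale cover splitting $T$.

\item\label{P-wf} Let $Y'\to Y$ be a morphism of smooth, proper Deligne--Mumford stacks which is an isomorphism over a dense open $V$, with snc complement in both. Then it factors over $Y$ into stacky blow-ups and their inverses. Every intermediate stack contains $V$ with snc complement, and the centers are smooth, lie in this complement and have normal crossings with it. This is Harper's theorem \cite[Theorem~1.1]{Har}, in the form \cite[Theorem~D]{BR}.
\end{enumerate}

\subsection{Outline}

Section~\ref{s-comp} shows that every reduced stack is generically an open substack of a complete one. Theorem~\ref{t-wf} is proved in Section~\ref{s-wf} and Theorem~\ref{t-main} in Section~\ref{s-bittner}. Section~\ref{s-alt} contains the proofs of Theorem~\ref{t-gms} and Proposition~\ref{p-sharp}.

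\section{Compactifications}\label{s-comp}

We call \eqref{e-tower} a \emph{tower} with \emph{base} $Y$. Towers pull back along morphisms of smooth, proper Deligne--Mumford stacks. It follows that smooth complete stacks are closed under passing to smooth closed substacks and under stacky blow-ups in smooth centers.

\begin{lemma}\label{l-tower}
Let $X$ be a connected, smooth complete stack.
\begin{enumerate}
\item There is a tower in which the generic fiber of $I_{X/Y}$ is connected. We call such a tower \emph{normalized}.
\item In any tower, the fibers of $I_{X/R}$ are the largest unipotent normal subgroups of the stabilizers.
\item If the generic stabilizer is affine, then $R\to Y$ is a reductive gerbe. If the generic stabilizer is affine, reductive or finite, then so are all stabilizers.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any tower. The group $G=I_{R/Y}$ is an extension of $A$ by a reductive group $L$.

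(a) Let $L'$ be the closure of the open subgroup $L\cap G^0$ in $L$. As $L$ is smooth, $L'$ is an open and closed subgroup, so it is reductive and $L/L'$ is finite \'etale. The open subgroup $G'=L'G^0$ has connected generic fiber. We have $G'\cap L=L'$ and $G=LG^0$, so $G/G'=L/L'$. Thus $Y'=R\rig G'$ is a smooth, proper Deligne--Mumford stack, and $R\to\B_{Y'}A$ is a gerbe with inertia $L'$.

(b) Unipotent groups are connected and map trivially to semi-abelian varieties. A unipotent normal subgroup of a stabilizer of $R$ therefore lies in a fiber of $L$, and is trivial.

(c) A geometric fiber of $A$ with toric and abelian parts of dimensions $t$ and $a$ has $2^{t+2a}$ points killed by $2$. This number cannot increase under specialization, since $A[2]$ is \'etale and separated. As $t+a$ is constant, if $a$ vanishes generically then it vanishes everywhere. In that case $G^0$ is reductive and closed in $G$ by \ref{P-groups}, and $G/G^0$ is finite, being a separated quotient of $L/L^0$. The rest follows because $I_{X/R}$ and $I_{X/Y}$ have constant fiber dimension.
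\end{proof}

From now on, $V$ denotes a connected, smooth, separated Deligne--Mumford stack. A \emph{compactification} of $V$ is a smooth, proper Deligne--Mumford stack $Y\supset V$ such that $D=Y\setminus V$ is an snc divisor. To pass to a \emph{modification} means to replace $V$ by a dense open $V'$, to replace $Y$ by a compactification of $V'$ to which $V'\to Y$ extends, and to pull back everything. A \emph{refinement} is a modification with $V'=V$.

\begin{lemma}\label{l-extend}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a compactification of $V$ and $T\to Y$ a morphism from a proper Deligne--Mumford stack. Every section over $V$ extends after a refinement. In particular, two compactifications have a common refinement, and finite \'etale groups and pinned semisimple groups on $V$ extend after a refinement.
\item A gerbe over $V$ with finite inertia, or a semi-abelian scheme over $V$, extends to an object of the same kind over some compactification, after shrinking $V$.
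\item Let $X\to Y$ be a gerbe and $\mathcal F$ a coherent sheaf on $X$ which is locally free over $V$. After a refinement, the pull-back of $\mathcal F$ modulo torsion is locally free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The section $V\to T\times_YV$ is finite. So the normalization of $T$ in $V$ is proper and contains $V$ as a dense open substack. Resolve it and principalize the boundary. For the last assertions take $T=Y\times T_0$, where $T_0$ is a second compactification or the classifying stack of a finite group.

(b) Let $W_1\to V$ be a dominant, generically finite morphism from a variety. After shrinking $V$, it is finite \'etale and $W_1$ is affine. A Galois closure then gives $V=[W/\Gamma]$, where $\Gamma$ is finite and $W$ is a connected, smooth affine variety over $W_1$. For any smooth equivariant compactification $\overline W$, principalizing the boundary of $[\overline W/\Gamma]$ gives a compactification of $V$.

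Given a gerbe $V'\to V$ with finite inertia, write $V'=[W/\Gamma]$ in this way. The relative inertia is given by a normal subgroup $\Gamma_0\subset\Gamma$ acting trivially on $W$, and $[\overline W/\Gamma]\to[\overline W/(\Gamma/\Gamma_0)]$ extends the gerbe.

Now let $S$ be semi-abelian. After shrinking, it is an extension of an abelian scheme $A$ by a torus. By \ref{P-semiab}, we can choose $W_1$ so that the torus splits and $A$ has a semi-abelian extension to a compactification $\overline W_1$. We can arrange that $\overline W$ maps to $\overline W_1$, by equivariantly resolving the closure of $W$ in $\overline W\times\prod_{\Gamma}\overline W_1$. Then $A_W$ has a semi-abelian extension $\overline A$ to $\overline W$.

Consider line bundles on $\overline A$ rigidified along the zero section. Restriction to $A_W$ is an equivalence on these, because $\overline A$ is smooth and every divisor on it supported over the boundary is pulled back from $\overline W$. The same holds for $\overline A\times_{\overline W}\overline A$. An extension of $A_W$ by $\Gm$ is given by a rigidified line bundle $\mathcal L$ and an isomorphism $m^*\mathcal L\cong p_1^*\mathcal L\otimes p_2^*\mathcal L$. Both extend, and the group axioms persist by density. Hence $S_W$ has a semi-abelian extension to $\overline W$. It is $\Gamma$-equivariant by \ref{P-semiab}, so it descends to $[\overline W/\Gamma]$.

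(c) The first non-zero Fitting ideal of $\mathcal F$ descends to $Y$. Principalize it and apply \cite[I.5.4.3]{RG}.
\end{proof}

To extend gerbes, we allow a degenerating semi-abelian scheme to acquire extra components.

\begin{lemma}\label{l-enlarge}
Let $Y$ be a compactification of $V$ and $S$ a semi-abelian scheme over $Y$. Let $C$ be a smooth, separated commutative group over $V$ with $C^0=S_V$ and $nC\subset C^0$ for some $n\geq1$. Assume that $C[n]$ extends to a finite \'etale group $F$ over $Y$. Then $0\to C[n]\to C\xrightarrow{n}S_V\to0$ extends to an exact sequence
\[
0\to F\to\overline C\xrightarrow{\nu}S\to0 .
\]
Every smooth, separated extension $C'$ of $C$ with $C'^0=S$ and $nC'\subset S$ is an open subgroup of $\overline C$.
\end{lemma}

\begin{proof}
The group $S[n]$ is \'etale and separated over $Y$. By normality, $S_V[n]\subset F_V$ extends to a homomorphism $S[n]\to F$. Let $\overline C$ be the push-out of $0\to S[n]\to S\to S\to0$ along it. Then $\nu$ is finite \'etale. Again by normality, $n\colon C'\to S$ lifts to a homomorphism $C'\to\overline C$ which is the identity over $V$. This lift is \'etale. Its kernel is \'etale, separated and generically trivial, hence trivial.
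\end{proof}

A \emph{triple} $(H,C,P)$ over a smooth Deligne--Mumford stack $Y$ consists of
\begin{itemize}
\item a pinned semisimple group $H$, with center $Z_H$;
\item a smooth, separated commutative group $C\supset Z_H$ of finite type, with $C^0$ semi-abelian;
\item a $C$-gerbe $P\to Y$.
\end{itemize}
Embedding $Z_H$ antidiagonally in $C\times H$, we obtain a gerbe over $Y$,
\[
R(H,C,P)=(P\times_Y\B_YH)\rig Z_H .
\]

\begin{remark}\label{r-complete}
Let $\overline C$ be as in Lemma~\ref{l-enlarge}, and let $(H,\overline C,P)$ be a triple with $Z_H\subset F$ and $\nu_*P$ trivial. Then $P\to\B_YS$ induces a gerbe $R(H,\overline C,P)\to\B_YS$. It is reductive, since its inertia is locally $(F\times H)/Z_H$.
\end{remark}

\begin{lemma}\label{l-triple}
Let $Y$ be a connected, smooth Deligne--Mumford stack. Let $R\to Y$ be a gerbe whose inertia $G$ has connected generic fiber and is an extension of a semi-abelian scheme by a reductive group $L$. Then $R\cong R(H,C,P)$ for a triple which is functorial for isomorphisms and for restriction to open substacks of $Y$. Generically we have $C=Z_HC^0$. If $L$ is the inertia of a gerbe $R\to\B_YA$ over $Y$, with $A$ semi-abelian, then the class of $P$ is torsion.
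\end{lemma}

\begin{proof}
Let $H$ be the derived group of $L^0$. The identity components of the fibers of $G/H$ are semi-abelian. So $H$ is fiberwise the derived group of $G^0$, and does not depend on $L$.

The conjugation map $G\to\operatorname{Aut}H$ lands in $H^{\mathrm{ad}}$ generically, hence everywhere by \ref{P-pin}. Let $C$ be its kernel. Then $C\times H\to G$ is a $Z_H$-torsor. Thus $C$ is smooth and $C/Z_H=G/H$. It follows that $C^0$ is semi-abelian and that $C=Z_HC^0$ generically. In particular $C$ is commutative, by density.

Let $P\to R$ be the torsor of pinnings of $H$. Since $G$ acts transitively on pinnings with stabilizer $C$, the morphism $P\to Y$ is a gerbe with inertia $C$. This inertia acts trivially on $C$ and on the pinned group $H$, so both descend to $Y$. Twisting an object of $R$ by an $H$-torsor defines a morphism $P\times_Y\B_YH\to R$ of gerbes over $Y$. On inertia it is the multiplication $C\times H\to G$, so $R\cong R(H,C,P)$.

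In the last situation, $C\to A$ is surjective, with kernel $M=C\cap L$. The morphism $P\to\B_YA$ shows that the class of $P$ dies in $\HH^2(Y,A)$, so it comes from $\HH^2(Y,M)$. The group $M$ is an iterated extension of the finite groups $Z_H$ and $L/L^0$ and the torus $L^0/H$. Now apply \ref{P-torsion}.
\end{proof}

\begin{lemma}\label{l-unip-ext}
Let $R\to Y$ be a gerbe over a compactification of $V$. After a modification, any given unipotent gerbe $U\to R_V$ extends to a unipotent gerbe over $R$.
\end{lemma}

\begin{proof}
Shrink $V$ so that the lower central series of $\Lie I_{U/R_V}$ consists of subbundles. Rigidifying along it, we write $U\to R_V$ as a composition of gerbes banded by vector bundles. A composition of unipotent gerbes is unipotent, so we may assume that $U\to R_V$ is banded by a vector bundle. Extend this bundle to a coherent sheaf on $R$, and then, by Lemma~\ref{l-extend}(c), to a vector bundle $\mathcal E$. The inclusion $R_V\to R$ is affine, so
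\[
\HH^2(R_V,\mathcal E)=\varinjlim_m\HH^2(R,\mathcal E(mD)).
\]
Hence $U$ extends to a gerbe banded by some $\mathcal E(mD)$.
\end{proof}

\begin{proposition}\label{p-generic}
Every non-empty reduced stack has a non-empty open substack which is the complement of an snc divisor in a smooth complete stack.
\end{proposition}

\begin{proof}
By \cite[Tag~06RC]{SP}, some non-empty open substack $U$ is a gerbe over a connected, smooth affine variety. The generic stabilizer has three canonical subgroups: the largest unipotent normal subgroup, the largest connected affine subgroup, and the identity component. After shrinking $U$, they spread out to smooth closed subgroups $N\subset N'\subset I_U^0$ of $I_U$. By Chevalley's theorem we may assume that $N$ is unipotent, $N'/N$ is reductive, $I_U^0/N'$ is an abelian scheme and $I_U/I_U^0$ is finite. Put $V=U\rig I_U^0$. By Lemma~\ref{l-triple}, we have $U\rig N=R(H,C,P)$ for a triple over $V$.

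Shrink $V$ so that $C=Z_HC^0$ and $P$ becomes trivial on a finite \'etale cover. By transfer, the class of $P$ is torsion. So there is an $n$ killing $Z_H$ such that the $C^0$-gerbe $n_*P$ is trivial. Then $P$ is induced from a $C[n]$-gerbe $P_0$, and we may assume that $C[n]$ is finite.

By Lemma~\ref{l-extend}, after shrinking $V$, the groups $H$ and $C^0$ and the gerbe $P_0$ extend to one compactification $Y$. The band $F$ of the extended gerbe is finite \'etale, and $Z_H\subset F$ by normality. Let $\overline C$ be as in Lemma~\ref{l-enlarge}, and let $\overline P$ be the $\overline C$-gerbe induced from the extension of $P_0$. Then $\nu_*\overline P$ is trivial, so Remark~\ref{r-complete} applies to the extension $R(H,\overline C,\overline P)$ of $U\rig N$. We conclude by applying Lemma~\ref{l-unip-ext} to $U\to U\rig N$.
\end{proof}

\section{The weak factorization theorem}\label{s-wf}

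Let $D$ be an snc divisor on a smooth scheme $Y$. Let $G$ be a smooth group over $Y$, and $K\subset G|_D$ a locally closed subgroup which is smooth over $D$. The \emph{dilatation} of $G$ in $K$ is the smooth group $G'$ with
\[
G'(T)=\{g\in G(T) : g|_{T\times_YD}\text{ factors through }K\}
\]
for all flat $Y$-schemes $T$; see \cite{WW,MRR}. If $t$ is a local equation for $D$, and $x_1,\dots,x_c$ lift a regular sequence defining $K$ in $G|_D$, then $G'$ is obtained locally by adjoining variables $u_l$ with $tu_l=x_l$. Hence dilatation commutes with restriction to a smooth closed subscheme transversal to $D$.

\begin{definition}\label{d-neron}
Let $Y$ be a smooth, proper Deligne--Mumford stack with an snc divisor $D$. A morphism $X'\to X$ of gerbes over $Y$ is a \emph{N\'eron blow-up along $D$} if, \'etale locally on $Y$, it has the form $\B G'\to\B G$ for a dilatation $G'\to G$. We identify $D$ with its preimage in $X$.
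\end{definition}

For example, suppose that a morphism of gerbes is an isomorphism outside $D$ and an open immersion $G'\subset G$ on inertia. Then it is a N\'eron blow-up, with $K=G'|_D$. We call these N\'eron blow-ups \emph{\'etale}.

\begin{definition}
A \emph{standard pair} $(X,D)$ is a smooth complete stack with an snc divisor. Its \emph{interior} is $X\setminus D$. An \emph{admissible move} is a morphism of standard pairs, inducing an isomorphism of interiors, of one of the following kinds:
\begin{enumerate}[label=(\roman*)]
\item a stacky blow-up in a smooth center which lies in $D$ and has normal crossings with $D$;
\item a N\'eron blow-up along an irreducible component of $D$;
\item an \'etale N\'eron blow-up along $D$.
\end{enumerate}
\end{definition}

In the next three lemmas, $Y$ is a compactification of $V$ with boundary $D$. We first compare stacks without unipotent part.

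\begin{lemma}\label{l-red-roof}
For $i=1,2$, let $R_i\to\B_YA_i$ be reductive gerbes, with $A_i$ semi-abelian, such that $I_{R_i/Y}$ has connected generic fiber. Let $\theta\colon R_1|_V\to R_2|_V$ be an isomorphism over $V$. After a modification, there are a reductive gerbe $R_3\to\B_YS$, with $S$ semi-abelian, and \'etale N\'eron blow-ups $R_1\to R_3\leftarrow R_2$ along $D$ which induce $\theta$. If the generic stabilizer is affine, both are isomorphisms.
\end{lemma}

\begin{proof}
Write $R_i=R(H_i,C_i,P_i)$ as in Lemma~\ref{l-triple}. Then $\theta$ comes from an isomorphism of the triples over $V$. By \ref{P-pin} and normality, it identifies $H_1$ and $H_2$ with one group $H$ over $Y$. By \ref{P-semiab}, it identifies $C_1^0$ and $C_2^0$ with one semi-abelian scheme $S$. Let $C$ be the common restriction of the $C_i$ to $V$. We also write $\theta$ for the isomorphism $P_1|_V\to P_2|_V$.

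The classes of the $P_i$ are torsion. So we can choose $n_0\geq1$ with $n_0Z_H=0$ and $n_0C_i\subset S$, such that both $S$-gerbes $(n_0)_*P_i$ are trivial. Fix trivializations. Then $(n_0)_*\theta$ is given by an $S$-torsor over $V$. After a modification, this torsor becomes trivial on a finite \'etale cover, so its class is killed by some $m\geq1$. Put $n=mn_0$. Then $n_*\theta$ extends to an isomorphism $\overline\theta\colon n_*P_1\to n_*P_2$ over $Y$.

After another modification, $C[n]$ extends to a finite \'etale group $F$. Lemma~\ref{l-enlarge} gives a group $\overline C$ containing both $C_i$ as open subgroups. Let $\overline P_i$ be the $\overline C$-gerbe induced from $P_i$, so that $\nu_*\overline P_i=n_*P_i$. The liftings of $\overline\theta$ to an isomorphism $\overline P_1\to\overline P_2$ of $\overline C$-gerbes form an $F$-gerbe over $Y$. It is a proper Deligne--Mumford stack, and $\theta$ is a section over $V$. By Lemma~\ref{l-extend}(a), after a refinement, $\theta$ extends to $\overline P_1\cong\overline P_2$.

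Put $R_3=R(H,\overline C,\overline P_1)$, and apply Remark~\ref{r-complete}. The morphisms $R_i\to R_3$ are open immersions on inertia and isomorphisms over $V$, as required. If the generic stabilizer is affine, then $I_{R_3/Y}$ is reductive by Lemma~\ref{l-tower}(c). All its fibers are then connected, so it has no open subgroup other than itself.
\end{proof}

Next, let $R\to Y$ be a gerbe and $X\to R$ a unipotent gerbe with inertia $N=\exp\fn$. An \emph{enlargement} of $\fn$ is a vector bundle $\fm\supset\fn$ on $X$ which agrees with $\fn$ over $V$ and to which the bracket extends. It determines a morphism $X\to X_\fm$ of unipotent gerbes over $R$, as follows.

Choose a smooth atlas $T\to X$. The morphism of groupoids $\Gamma=T\times_XT\to T\times_RT$ is an $N$-torsor. Let $\Gamma_\fm$ be the induced torsor under $\exp\fm$. Since $\fm$ is a sheaf on $X$, conjugation by arrows of $\Gamma$ extends from $N$ to $\exp\fm$. So the formula
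\[
(\gamma,u)(\gamma',u')=\bigl(\gamma\gamma',(\gamma'^{-1}u\gamma')u'\bigr)
\]
extends the composition law from $\Gamma|_V$ to $\Gamma_\fm$. The groupoid axioms hold by density, and we put $X_\fm=[T/\Gamma_\fm]$.

An inclusion of enlargements induces a morphism of these gerbes. Conversely, let $f\colon X\to X'$ be a morphism of unipotent gerbes over $R$ which is an isomorphism over $V$. Then $X'\cong X_{\fm}$ for $\fm=f^*\Lie I_{X'/R}$, because $T\times_{X'}T$ is the induced torsor.

\begin{lemma}\label{l-unip-roof}
Let $X_1,X_2$ be unipotent gerbes over $R$, and let $\theta$ be an isomorphism between their restrictions to $R_V$. After a modification, there are morphisms $X_1\to X^+\leftarrow X_2$ of unipotent gerbes over $R$ which are isomorphisms over $V$ and induce $\theta$.
\end{lemma}

\begin{proof}
Let $\fn=\Lie I_{X_2/R}$. Shrink $V$ so that the lower central series of $\fn|_V$ consists of subbundles. Applying Lemma~\ref{l-extend}(c) to the quotients, we may assume that it extends to a filtration $\fn=\fn^1\supset\fn^2\supset\cdots$ by subbundles. By density $[\fn^i,\fn^j]\subset\fn^{i+j}$. Hence for each $m\geq0$,
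\[
\fm=\sum_{i\geq1}\fn^i(imD)
\]
is an enlargement of $\fn$ containing $\fn(mD)$.

Let $T$ be an affine smooth atlas of $X_1\times_RX_2$. Write $x_i\in X_i(T)$ for the two objects, and put $\Gamma_i=T\times_{X_i}T$. The isomorphisms $\theta(x_1)\to x_2$ over $R$ form a torsor on the affine scheme $T_V$, under an iterated extension of vector groups. This torsor has a section, which identifies the groupoids $\Gamma_1|_V$ and $\Gamma_2|_V$.

The identification is a section over $\Gamma_1|_V$ of the $\exp\fn$-torsor $\Gamma_1\times_{T\times_RT}\Gamma_2\to\Gamma_1$. On a quasi-compact \'etale cover of $\Gamma_1$ trivializing this torsor, it is the exponential of a section of $\fn(mD)$, for some $m$. So it extends, uniquely, to a morphism $\Gamma_1\to(\Gamma_2)_\fm$. This is a morphism of groupoids by density. Take $X^+=(X_2)_\fm$.
\end{proof}

\begin{lemma}\label{l-unip-factor}
Let $f\colon X\to X'$ be a morphism of unipotent gerbes over $R$ which is an isomorphism over $V$. On a suitable refinement, and on every further one, $f$ factors through unipotent gerbes over $R$ as a sequence of N\'eron blow-ups along components of $D$.
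\end{lemma}

\begin{proof}
Write $X'=X_{\fm}$. The ideals of $r\times r$ minors of $\fn\to\fm$ descend to $Y$ and are trivial on $V$, for $r$ up to the rank. Principalize them all. Then, locally on an atlas, the matrix of $\fn\to\fm$ can be diagonalized. Indeed, one entry divides all the others, and after clearing its row and column the remaining block again has principal ideals of minors. Thus $\fm$ has local bases $(e_l)$ with $\fn=\bigoplus\OO\,a_le_l$, where the $a_l$ are monomials in local equations of the components of $D$.

For an effective divisor $W$ supported on $D$, let $\fm_W\subset\fm$ be the reflexive hull of $\fn+\fm(-W)$. If the monomial $w$ is a local equation for $W$, then
\[
\fm_W=\bigoplus_l\OO\gcd(a_l,w)\,e_l,
\]
so $\fm_W$ is locally free. The sheaf $\fn+\fm(-W)$ is closed under the bracket, and it agrees with $\fm_W$ outside codimension two. So $\fm_W$ is an enlargement of $\fn$. We have $\fm_0=\fm$, and $\fm_W=\fn$ for large $W$.

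It remains to consider $X_{\fm_{W+D_a}}\to X_{\fm_W}$ for a component $D_a$, with local equation $t$. Locally on $Y$ this is $\B G'\to\B G$, where $G'$ and $G$ are extensions of the same group $Q$ by $\exp\fm_{W+D_a}$ and $\exp\fm_W$. \'Etale locally on $Q$, the map $G'\to G$ is the linear map $\fm_{W+D_a}\to\fm_W$. It multiplies some coordinates by $t$ and fixes the others. So the image of $G'|_{D_a}$ is a closed subgroup of $G|_{D_a}$, smooth over $D_a$, and $G'$ is the dilatation in it.
\end{proof}

\begin{theorem}[Weak factorization for standard pairs]\label{t-wf-pairs}
Let $X_1$ and $X_2$ be connected, smooth complete stacks with a common dense open substack $U_0$. There is a dense open $U\subset U_0$ with the following property. Let $(X_i',D_i')$ be standard pairs with interior $U$, where $X_i'$ is obtained from $X_i$ by blow-ups in smooth centers disjoint from $U$. Then $(X_1',D_1')\dashrightarrow(X_2',D_2')$ factors into admissible moves and their inverses.

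If the generic stabilizer is affine, moves of types \textup{(i)} and \textup{(ii)} suffice. If it is reductive, moves of type \textup{(i)} suffice.
\end{theorem}

\begin{proof}
Choose normalized towers $X_i\to R_i\to\B_{Y_i}A_i\to Y_i$. Shrink $U_0$ so that both groups $I_{X_i/Y_i}$ have connected fibers on it. Then the image of $U_0$ in either $Y_i$ is $V=U_0\rig I_{U_0}^0$. By Lemma~\ref{l-tower}(b), we also get an isomorphism $R_1|_V\cong R_2|_V$ compatible with the morphisms from $U_0$. Pull everything back to a compactification $Y$ of $V$ mapping to $Y_1$ and $Y_2$.

After a modification, Lemma~\ref{l-red-roof} gives $R_1\to R_3\leftarrow R_2$, and Lemma~\ref{l-unip-ext} gives a unipotent gerbe $X_3\to R_3$ extending $U_0|_V$. Apply Lemma~\ref{l-unip-roof} to the gerbes $X_i\times_{Y_i}Y$ and $X_3\times_{R_3}R_i$ over $R_i$. After further modifications we obtain, for $i=1,2$, morphisms
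\begin{equation}\label{e-zigzag}
X_i\times_{Y_i}Y\longrightarrow X_i^+\longleftarrow X_3\times_{R_3}R_i\longrightarrow X_3
\end{equation}
of smooth complete stacks over $Y$. Over $V$ they all restrict to the identity of $U:=U_0|_V$. From now on $V$ is fixed.

We have $X_i'=X_i\times_{Y_i}Y_i'$ for compactifications $Y_i'$ of $V$. Refine $Y$ so that it refines both $Y_i'$, and so that Lemma~\ref{l-unip-factor} applies to the first two arrows of \eqref{e-zigzag} for both $i$. These arrows then factor into moves of type~(ii), and they are isomorphisms if the generic stabilizer is reductive. The third arrow is a move of type~(iii), and it is an isomorphism if the generic stabilizer is affine. Finally, factor $Y\to Y_i'$ by \ref{P-wf} and pull back along the gerbe $X_i'\to Y_i'$. This connects $X_i\times_{Y_i}Y$ to $X_i'$ by moves of type~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-wf}]
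Apply Theorem~\ref{t-wf-pairs} to each connected component. Pairs $(X_i',D_i')$ as in its statement exist by principalization.
\end{proof}

\section{The Bittner presentation}\label{s-bittner}

Fix one of the cases of Theorem~\ref{t-main}. Let $\K_0$ be the Grothendieck group in question, and let $\K'$ be the group defined by the stated generators and relations. These relations hold in $\K_0$, so there is a homomorphism $\varphi\colon\K'\to\K_0$. By inclusion and exclusion,
\begin{equation}\label{e-phi}
\varphi\{X,D\}=\{X\setminus D\}.
\end{equation}

All stacks in this section have stabilizers of the chosen kind. By Lemma~\ref{l-tower}(c), Proposition~\ref{p-generic} and Theorem~\ref{t-wf-pairs} do not lead outside this class.

Blowing up a connected component shows that classes in $\K'$ are additive for disjoint unions. Moreover, the indicator functions of irreducible closed subsets are linearly independent. So, as in \cite[Lemma~4.1]{Ber}, the element $\{X,D\}$ of $\K'$ may be computed from any finite family of closed substacks with union $D$ and with all intersections smooth.

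\begin{lemma}\label{l-moves}
Let $(X,D)$ be a standard pair.
\begin{enumerate}
\item Let $\widetilde X\to X$ be a stacky blow-up in a smooth center $Z$ having normal crossings with $D$, and let $\widetilde D$ be the reduced preimage of $D\cup Z$. Then
\[
\{\widetilde X,\widetilde D\}=\{X,D\}-\sum_{J\subset I}(-1)^{|J|}\{Z\cap D_J\}.
\]
\item The admissible moves used in Theorem~\ref{t-wf-pairs} preserve $\{X,D\}$ in $\K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the computation of \cite[Proposition~4.2]{Ber}. The intersection $\widetilde D_J$ of the strict transforms of the $D_i$, $i\in J$, is the stacky blow-up of $D_J$ in $Z\cap D_J$. Hence
\[
\{\widetilde D_J\}-\{\widetilde D_J\cap E\}=\{D_J\}-\{Z\cap D_J\},
\]
and we sum over $J$ with signs.

(b) For a move of type (i), each component of $Z$ lies in some $D_i$, so the sum in (a) vanishes. Consider a move of type (ii) along $D_a$. For $a\notin J$, it restricts to a N\'eron blow-up $D_J'\to D_J$ along the smooth divisor $D_{J\cup\{a\}}$. Summing the resulting relations with signs gives the claim. Moves of type (iii) occur only in case (a) of Theorem~\ref{t-main}, where the claim is a defining relation.
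\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Call a smooth stack $U$ \emph{completable} if it is the interior of a standard pair $(X,D)$. Let $W\subset U$ be a smooth closed substack. By embedded resolution on the base of a tower, moves of type~(i) make the closure $Z$ of $W$ smooth and transversal to $D$. Blowing up $Z$ and using Lemma~\ref{l-moves}, we get standard pairs $(Z,Z\cap D)$ and $(\widetilde X,\widetilde D)$, with interiors $W$ and $U\setminus W$, such that
\begin{equation}\label{e-cut}
\{X,D\}=\{\widetilde X,\widetilde D\}+\{Z,Z\cap D\}.
\end{equation}
Any open substack of $U$ is obtained by removing smooth closed substacks finitely many times. So all smooth locally closed substacks of $U$ are completable.

We claim that $\psi(U):=\{X,D\}$ depends only on $U$. We use induction on the dimension of the topological space $|U|$, and we may assume that $U$ is connected. Let $(X_1,D_1)$ and $(X_2,D_2)$ have interior $U$, and let $U'\subset U$ be the dense open substack given by Theorem~\ref{t-wf-pairs}. Pass from $U$ to $U'$ by successively removing smooth closed substacks $W_1,\dots,W_r$. These have smaller dimension. By \eqref{e-cut} and induction, blow-ups away from $U'$ give standard pairs $(X_i',D_i')$ with interior $U'$ and
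\[
\{X_i,D_i\}=\{X_i',D_i'\}+\sum_{l}\psi(W_l),\qquad i=1,2.
\]
Theorem~\ref{t-wf-pairs} and Lemma~\ref{l-moves} give $\{X_1',D_1'\}=\{X_2',D_2'\}$, which proves the claim.

Now \eqref{e-cut} reads $\psi(U)=\psi(U\setminus W)+\psi(W)$. It follows that $\psi$ is additive for every finite partition of $U$ into smooth locally closed substacks. To see this, filter $U$ by closed substacks such that each successive difference is smooth and lies in one part, and use the induced filtrations of the parts.

By Proposition~\ref{p-generic} and noetherian induction, every stack has a finite partition into completable locally closed substacks. Two such partitions have a common refinement. So summing $\psi$ over the parts gives a well-defined homomorphism $\psi\colon\K_0\to\K'$. We have $\varphi\psi=\mathrm{id}$ by \eqref{e-phi}. For a smooth complete stack $X$ we have $\psi\varphi\{X\}=\{X,\emptyset\}=\{X\}$. Thus $\varphi$ is an isomorphism.
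\end{proof}

\section{Alternative presentations}\label{s-alt}

Let $\pi\colon X\to M$ be a good moduli space, where $X$ has affine diagonal. Each fiber has a unique closed point. Its stabilizer is reductive, and has larger dimension than all other stabilizers in the fiber \cite[Propositions~9.1 and~12.14]{Alp}. A closed substack $Z$ has a good moduli space supported on $\pi(Z)$, and
\begin{equation}\label{e-pol}
X^\pol=Z^\pol\sqcup\bigl(X\setminus\pi^{-1}\pi(Z)\bigr)^\pol .
\end{equation}
If $Z$ is the locus where the stabilizers have maximal dimension, then $Z^\pol=Z$. By induction, $X^\pol$ is constructible, and it has a class in $\K_0(\St_k^\red)$.

Let $\mathcal I$ be the ideal of a closed substack $Z$. The saturated blow-up $X'$ is the open substack of $\operatorname{Proj}\bigoplus\mathcal I^n$ on which some local section of some $\pi_*\mathcal I^n$, $n>0$, does not vanish. It has the good moduli space $\operatorname{Proj}\bigoplus\pi_*\mathcal I^n$, which is proper over $M$ \cite[Proposition~3.4]{ER}. By construction, the complement of the exceptional divisor is the preimage of $M\setminus\pi(Z)$ in $X'$, and it is isomorphic to $X\setminus\pi^{-1}\pi(Z)$. A root construction changes neither this complement nor the good moduli space.

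\begin{proof}[Proof of Theorem~\ref{t-gms}]
Let $\K''$ be the group in the statement. By \eqref{e-pol} and the preceding paragraph, $\{X\}\mapsto\{X^\pol\}$ defines a homomorphism $\rho\colon\K''\to\K_0(\St_k^\red)$.

A smooth complete stack with reductive stabilizers is a reductive gerbe over a proper Deligne--Mumford stack. So it has affine diagonal and a proper good moduli space, all its points are polystable, and its saturated blow-ups are ordinary blow-ups. Theorem~\ref{t-main}(c) therefore gives a homomorphism $\iota\colon\K_0(\St_k^\red)\to\K''$ with $\rho\iota=\mathrm{id}$. It remains to show that each generator $\{X\}$ lies in the image of $\iota$. We use induction on the maximal dimension $d$ of a stabilizer of $X$.

Let $Z$ be the reduced locus where this maximum is attained. Over $\bar k$, and \'etale locally on $M$ near $\pi(Z)$, we have $X=[W/G]$, with $W$ smooth and affine and $G$ reductive of dimension $d$ \cite[Theorem~4.12]{AHR}. There $Z=[W^{G^0}/G]$. So $Z$ is smooth, and it is a reductive gerbe over $Z\rig I_Z^0$. The latter is locally $[W^{G^0}/(G/G^0)]$, hence a Deligne--Mumford stack proper over $M$. Thus $Z$ is complete.

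Let $X'$ be the saturated blow-up in $Z$, with exceptional divisor $E$. A point of the ordinary blow-up with $d$-dimensional stabilizer is a $G^0$-stable line in a normal space to $W^{G^0}$. The connected group $G^0$ acts on this line by a non-trivial character. Hence every invariant section of $\mathcal I^n$, $n>0$, vanishes at the point, and the point does not lie in $X'$. So $X'$ and $E$ are empty or have smaller stabilizers. The relation $\{X\}=\{X'\}-\{E\}+\{Z\}$ completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-sharp}]
(a) For a smooth complete stack $X$, put $h(X)=\dim\HH^0(X,\Lie I_X)$. This is finite, since the direct image of the vector bundle $\Lie I_X$ on the base of a tower is coherent. For a stacky blow-up in a nowhere dense center, the projection formula gives $h(\widetilde X)=h(X)$ and $h(E)=h(Z)$. So $h$ respects \eqref{e-blow}. The stacks $\B_{\mathbb P^1}\OO(d)$, $d\geq0$, all have the same class in $\K_0(\St_k^\aff)$, but $h$ takes the value $d+1$ on them.

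(b) Let $X$ be connected, smooth and complete, and take a normalized tower. The group $G=I_{X/Y}$ is the closure of $I_X^0$, so $Y$ is determined by $X$. Suppose that the generic fiber of $G$ is an elliptic curve. The locus $\Sigma\subset Y$ where $G^0$ is a torus is a divisor, namely the polar locus of the $j$-invariant. Outside $\Sigma$ the group $G$ is proper and has connected fibers. Over $\Sigma$ its component group is finite \'etale, as in the proof of Lemma~\ref{l-tower}(c). So the locus $\Delta$ where $G$ has disconnected fibers is a union of connected components of $\Sigma$.

Let $b(X)$ be the dimension of the weight zero part of $\HH^1(\Delta,\mathbb Q)$. Put $b(X)=0$ if the generic fiber of $G$ is not an elliptic curve, and extend $b$ additively to disjoint unions. For a stacky blow-up in a nowhere dense center, the loci $\Delta$ of $\widetilde X$ and $E$ are the preimages of those of $X$ and $Z$. The maps between them are proper, with connected fibers having no rational $\HH^1$. Hence $b$ respects \eqref{e-blow}.

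Let $X'\to X$ be a N\'eron blow-up along a smooth divisor $D$. The normalized bases agree, since a generic isomorphism of gerbes with finite \'etale inertia is an isomorphism. If $G$ is not generically an elliptic curve, then no stabilizer of $X$ or $X'$ has an elliptic curve as identity component, and $b$ vanishes on all four terms. Otherwise $X'\to X$ is an isomorphism on identity components, by \ref{P-semiab}. It is then an isomorphism except over those connected components of $\Sigma$ which lie in $D$. These are components of $D$, so they are smooth and proper, and the stabilizers over them are affine. Hence $b(X')=b(X)$ and $b(D')=b(D)$.

Now let $Y$ be the elliptic modular surface of level $4$. Let $S$ be the pull-back to $Y$ of the universal semi-abelian scheme over the compactified modular curve. Then $\Sigma$ is an snc divisor consisting of six quadrilaterals. Take $\overline C$ as in Lemma~\ref{l-enlarge}, with $C=S|_{Y\setminus\Sigma}$ and $n=2$. Then $\B_YS\to\B_Y\overline C$ is an \'etale N\'eron blow-up along $\Sigma$. We have $b(\B_YS)=0$ and $b(\B_Y\overline C)=6$, while $b$ vanishes on all boundary strata. So this instance of \eqref{e-neron} does not follow from \eqref{e-blow} and the instances with smooth $D$.

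(c) Let $N$ be a unipotent group. Partition a stack $X$ into gerbes over varieties. The points of these varieties with stabilizer isomorphic to $N$ form a constructible set, since the isomorphism class of $\Lie N$ is an orbit in the variety of Lie brackets. Let $\chi_N(X)$ be the Euler characteristic of this set. Letting $N$ run over all isomorphism classes, we get a homomorphism $\chi\colon\K_0(\St_k^\aff)\to\prod_N\mathbb Z$.

Suppose that $X$ is smooth, with affine diagonal and good moduli space $M$. By \cite[Theorem~4.12]{AHR} and Luna's stratification \cite{Lun}, there is a finite constructible partition of $M$ such that all fibers over the $i$-th part are isomorphic to $[\mathcal N_i/G_i]$. Here $\mathcal N_i$ is the null cone in a representation of a reductive group $G_i$. Computing Euler characteristics fiberwise shows that $\chi(X)$ is an integral combination of the $\chi([\mathcal N_i/G_i])$. There are only countably many reductive groups with a representation, up to isomorphism. So these $\chi(X)$ span a countable group.

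On the other hand, the elements $\chi(\B N)$ are pairwise distinct, and there are uncountably many $N$. Indeed, the two-step nilpotent Lie algebras with six generators and three-dimensional derived algebra correspond to the orbits of the $35$-dimensional group $\mathrm{PGL}_6$ on a Grassmannian of dimension $36$.
\end{proof}

\end{document}
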